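\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\s}{{\mathbf s}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A quadratic recursion for refined Welschinger invariants]
{A quadratic recursion for refined Welschinger invariants of the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined invariants of G\"ottsche and Schroeter specialize to Welschinger invariants with any number of pairs of conjugate points. We compute them by a recursion which has no tangency vectors and involves only polynomially many numbers. Its one nonlinear relation is quadratic and does not depend on the refinement parameter. More generally, the refined invariants of all toric del Pezzo surfaces are encoded in one solution of the dispersionless KP hierarchy, which is characterized by a vanishing condition.
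\end{abstract}

\maketitle

\section{Introduction}

The \textit{Welschinger invariant} $W_2(d,r)$ is a signed count of real rational plane curves of degree $d$ through $r$ pairs of conjugate points and $3d-1-2r$ real points \cite{Wel}. It is a real counterpart of the number $N_d$ of complex rational curves through $3d-1$ points. Both are values of \textit{refined invariants} $G(d,r)\in\ZZ[q^{\pm1}]$, defined by Block and G\"ottsche \cite{BG} for $r=0$ and by G\"ottsche and Schroeter \cite{GS} for all $r$. Namely, $G(d,r)$ equals $W_2(d,r)$ at $q=-1$, and $G(d,0)$ equals $N_d$ at $q=1$.

Two kinds of recursion are known. The first goes back to Caporaso and Harris \cite{CH}. Itenberg, Kharlamov and Shustin \cite{IKS} adapted it to $W_2(d,0)$. Arroyo, Brugall\'e and L\'opez de Medrano \cite{ABL} then treated all $r$, using the \textit{floor diagrams} of \cite{BM}. Later formulas of this kind concern broccoli invariants \cite{GMS} and refined invariants \cite{GSh,BG,Blo}. They all need auxiliary numbers indexed by tangency data of unbounded length (four vectors in \cite{ABL}), and there are more than polynomially many of these.

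The second kind comes from the \textit{WDVV equation}, and consists of quadratic relations with a bounded number of indices. It includes Kontsevich's formula for $N_d$ \cite{KM} and Solomon's relations for $W_2(d,r)$, proved by Chen \cite{Che} (see also \cite{HS}), which take the numbers $N_d$ as input. These formulas concern only $q=\pm1$. To our knowledge no recursion of this kind was known for the refined invariants, even for $r=0$.

\vspace{1ex}
We prove such a recursion for all $d$ and $r$ (Theorem \ref{main}). It computes the polynomial $G(d,r)$, hence both $W_2(d,r)$ and $N_d$, from the values in degree one. The four vectors of \cite{ABL} are replaced by three integers. Theorem \ref{pot} extends the result to all toric del Pezzo surfaces. The simplest nonlinear relation reads, for $r=0$ and $d\ge2$,
\begin{multline}\label{sample}
G(d)=(q+5+q^{-1})\,G^{2}(d)-4(q+2+q^{-1})\,G^{2,2}(d)\\
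+3(q+1+q^{-1})\,G^{3}(d)+\sum_{d_1+d_2=d}\binom{3d-5}{3d_1-2}G(d_1)G(d_2),
\end{multline}
where the superscripts are multiplicities imposed at fixed points.

\vspace{1ex}
As in \cite{CP,BGF}, we treat the insertion of a point as an operator on generating series. In genus $0$ this gives a Hamilton--Jacobi equation. The Hamiltonians of a real point and of a conjugate pair are the first two Hamiltonians of the Toda lattice. That lattice has a second Poisson bracket, and the main point is that the conditions at the top and at the bottom of a floor diagram are compatible with it. Comparing the two brackets gives the quadratic relation. The recursion closes because of an algebraic form of the fact that an irreducible curve of degree $d\ge2$ has no point of multiplicity $d$ or more.

\vspace{1ex}
Section \ref{conv} sets up notation and section \ref{enum} recalls the invariants. Section \ref{floor} introduces floor diagrams, the Toda lattice and our generating series. The formulas are stated in section \ref{formula} and proved in section \ref{proof}. Section \ref{remarks} contains consequences and computations.

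\section{Convention}\label{conv}

\subsection{Notation}
We put
$$c=q^{1/2},\qquad K=\QQ(c),\qquad \hbar=c-c^{-1},\qquad [k]=\frac{c^k-c^{-k}}{\hbar}.$$
The constant term of a series $\phi(z)$ is $\langle\phi\rangle$, and we write
$$\phi^\pm(z)=\phi(c^{\pm1}z),\qquad \nabla\phi=(\phi^+-\phi^-)/\hbar .$$

Let $t=(t_1,t_2,\dots)$, where $t_j$ has weight $j$. We put $\partial_j=\partial/\partial t_j$, and $\partial_0$ is the identity. Define $\s(m)=(s_1(m),s_2(m),\dots)$ and differential operators $E_i$ by
$$s_j(m)=\frac{(-1)^{j-1}m^j}{j\,[j]},\qquad
\sum_{i\ge0}E_i\,m^i=\exp\sum_{j\ge1}s_j(m)\,\partial_j .$$
Thus $E_if$ is the coefficient of $m^i$ in $f(t+\s(m))$, and
\begin{equation}\label{newton}
iE_i=\sum_{j=1}^i\frac{(-1)^{j-1}}{[j]}\,E_{i-j}\,\partial_j,
\qquad E_i(fg)=\sum_{i'+i''=i}E_{i'}f\,E_{i''}g .
\end{equation}
The coefficients of $\s$ are the refined multiple cover contributions of \cite{FS}.

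\subsection{Series}
The variables $a_k$ ($k\ne0$) and $b_k$ ($k\in\ZZ$) have \textit{charge} $k$. They are \textit{positive} or \textit{negative modes} according to the sign of $k$. One more variable $Q$ has charge $1$. The \textit{height} of a monomial is the total charge of its factors of positive charge.

Let $\A_n$ be the space of formal $K$-linear combinations of monomials of charge $n$ with finitely many terms of each height. Let $\A=\bigoplus\A_n$, and let $\B=\bigoplus\B_n$ be the subring of elements without positive modes. A monomial of charge $n$ has height at least $n$. For this reason the infinite sums in $\A$ which occur below converge for the height filtration. Homomorphisms and derivations are continuous, so they are determined by their values on the variables. We put
$$a=\sum_{k\ne0}a_kz^k,\qquad b=\sum_kb_kz^k,\qquad v=\sum_kv_kz^k=Qz\,e^{a}.$$
Note that $\partial v_n/\partial a_k=v_{n-k}$.

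\section{Real and refined enumerative problems}\label{enum}

Let $d\ge1$, and let $r$ and $\bi=(i_1,i_2,i_3)$ be nonnegative integers such that
$$n=3d-1-2r-i_1-i_2-i_3\ge0 .$$
We call $(d,\bi)$ \textit{proper} if each entry of $\bi$ is less than $d$ and any two entries have sum at most $d$. In this case, cut corners of sizes $i_1,i_2,i_3$ from the triangle with vertices $(0,d)$, $(0,0)$, $(d,0)$. The resulting polygon defines a toric del Pezzo surface with an ample class. All ample classes on $\CC P^1\times\CC P^1$ and on $\CC P^2$ blown up in at most three general points arise in this way.

We denote by $G^{\bi}(d,r)$ the G\"ottsche--Schroeter invariant of this polygon for $n$ real points and $r$ pairs. Theorem \ref{FD} may be taken as its definition. Zero entries of $\bi$ are omitted. The next statement is \cite{GS} combined with \cite{GMS,Shu}.

\begin{thm}[G\"ottsche, Schroeter]\label{GSW}
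For proper $(d,\bi)$, the invariant $G^{\bi}(d,r)$ is a Laurent polynomial in $q$. Its value at $q=-1$ is the Welschinger invariant of the corresponding surface and class, for the standard real structure and $r$ pairs of conjugate points. The value of $G^{\bi}(d,0)$ at $q=1$ is the genus $0$ Gromov--Witten invariant.
\end{thm}

If $(d,\bi)$ is not proper, we put $G^{\bi}(d,r)=1$ when $d=1$ and all entries of $\bi$ are at most $1$, and $G^{\bi}(d,r)=0$ otherwise.

\section{Floor diagrams and the Toda lattice}\label{floor}

\subsection{Floor diagrams}

\begin{defi}
A floor diagram of type $(d,\bi)$ is an oriented tree with $d-i_1$ vertices, called floors, and with edges, called elevators, of positive integer weights, such that
\begin{itemize}
\item there are $d-i_2-i_3$ incoming and $i_1$ outgoing unbounded elevators, all of weight $1$;
\item two sets of floors, with $i_2$ and $i_3$ elements, are distinguished;
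\item at each floor, the incoming weight minus the outgoing weight is $1$ minus the number of distinguished sets containing this floor.
\end{itemize}
A marking is an increasing bijection from the set of floors and elevators to $\{1,\dots,n+2r\}$.
\end{defi}

Fix $r$ disjoint pairs of consecutive marks. A marked diagram has multiplicity $0$ unless each pair marks either a floor and an adjacent elevator, or two elevators which both enter or both leave one floor. In that case its multiplicity is the product of the following factors:
\begin{itemize}
\item $[w]^2$ for each unpaired elevator of weight $w$;
\item $[2w]/[2]$ for each elevator of weight $w$ paired with a floor;
\item $[w][w'][w+w']/[2]$ for each pair of elevators of weights $w$ and $w'$.
\end{itemize}
We use the following case of \cite[Theorem 2.13]{BJP}.

\begin{thm}[Brugall\'e, Jaramillo Puentes]\label{FD}
For proper $(d,\bi)$, the invariant $G^{\bi}(d,r)$ is the sum of the multiplicities of all isomorphism classes of marked floor diagrams of type $(d,\bi)$.
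\end{thm}

\subsection{The Toda lattice}
Let $X^{1/2}$ be the operator with $X^{1/2}\phi=\phi^+X^{1/2}$, so that $Xz=qzX$. The functional $\tau(\sum\phi_lX^l)=\langle\phi_0\rangle$ is a trace. Put
$$L=X+b+X^{-1/2}vX^{-1/2}.$$
There are unique elements $I_j\in\A_0$ such that
\begin{equation}\label{defI}
\lambda(x)=x+b_0+\sum_{j\ge1}I_jx^{-j}\qquad\text{satisfies}\qquad
\langle\lambda^k\rangle=\tau(L^k)\quad\text{for all }k\ge0.
\end{equation}
Indeed $\langle\lambda^k\rangle-kI_{k-1}$ is a polynomial in $b_0,I_1,\dots,I_{k-2}$. The same identities hold for $\lambda-b_0$ and $L-b_0$, so the $I_j$ do not depend on $b_0$. With $b_0=0$ one finds
\begin{equation}\label{I12}
I_1=\tfrac12\langle b^2\rangle+\langle v\rangle,\qquad
I_2=\tfrac13\langle b^3\rangle+\langle v\,(b^++b^-)\rangle .
\end{equation}

Define two antisymmetric biderivations of $\A$ by
\begin{equation}\label{brackets}
\begin{gathered}
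\{a_k,b_l\}_1=[k]\,\delta_{k+l,0},\\
\{a_k,a_l\}_2=[2k]\,\delta_{k+l,0},\qquad
\{a_k,b_l\}_2=[k]\,b_{k+l},\qquad
\{b_k,b_l\}_2=[k-l]\,v_{k+l},
\end{gathered}
\end{equation}
all other brackets of variables being zero. These are the two classical brackets of the Toda lattice \cite{Adl,Kup}, written in Fourier modes. We verify the standard properties that we need in this setting.

\begin{lem}\label{lenard}
One has $\{I_i,I_j\}_1=0$, and $\{\cdot,I_j\}_1$ is a derivation of both brackets. For all $f\in\A$,
\begin{equation}\label{len}
\{f,\lambda(x)\}_2=\lambda(x)\,\{f,\lambda(x)\}_1,\qquad \{f,b_0\}_2=\{f,I_1\}_1 .
\end{equation}
\end{lem}

\begin{proof}
The first bracket is constant, so it satisfies the Jacobi identity. For the second one it is enough to test triples of variables. The cases with two or three variables $a_k$ are immediate. The triple $(a_p,b_k,b_l)$ gives
$$[2p][k-l]=[p]\big([k-l+p]+[k-l-p]\big).$$
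For $(b_k,b_l,b_n)$, the coefficient of $b_pv_{k+l+n-p}$ gives
$$[k-l][p-n]+[l-n][p-k]+[n-k][p-l]=0.$$
Both identities hold.

Put $f_a=\sum z^{-k}\partial f/\partial a_k$ and $f_b=\sum z^{-k}\partial f/\partial b_k$. Then \eqref{brackets} becomes
\begin{align*}
\{f,g\}_1&=\langle f_a\nabla g_b+f_b\nabla g_a\rangle,\\
\{f,g\}_2&=\big\langle f_a\nabla(g_a^++g_a^-+bg_b)
+f_b\big(b\nabla g_a+\hbar^{-1}(v^+g_b^{++}-v^-g_b^{--})\big)\big\rangle .
\end{align*}
Let $h_k=\tau(L^k)/k$. Write $L^{k-1}=\sum X^{l/2}w_lX^{l/2}$ and $L^{k}=\sum X^{l/2}u_lX^{l/2}$. Then $(h_k)_b=w_0$, and $(h_k)_a=vw_1$ up to a constant term, which plays no role. Expanding $L^k=L\,L^{k-1}=L^{k-1}L$ gives, for both choices of sign,
$$u_0=w_{-1}^\pm+bw_0+(vw_1)^\mp,\qquad u_1^\pm=w_0^{\pm\pm}+bw_1^\pm+v^\mp w_2 .$$
The first pair of equations shows that $\nabla w_{-1}=\nabla(vw_1)$. Hence
\begin{align*}
\nabla u_0&=\nabla\big((vw_1)^++(vw_1)^-+bw_0\big),\\
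\nabla(vu_1)&=b\nabla(vw_1)+\hbar^{-1}(v^+w_0^{++}-v^-w_0^{--}).
\end{align*}
This says that $\{f,h_{k+1}\}_1=\{f,h_k\}_2$ for $k\ge1$. Since $h_1=b_0$, we get
$$\{h_k,h_l\}_1=\{h_{k+1},h_{l-1}\}_1=\dots=\{h_{k+l-1},b_0\}_1=0.$$
The $I_j$ are polynomials in the $h_k$, so they commute as well.

The series $\delta=\{f,\lambda\}_2-\lambda\{f,\lambda\}_1$ lies in $\A[[x^{-1}]]$, and $\langle\lambda^{k-1}\delta\rangle=0$ for all $k\ge1$. Its coefficients therefore vanish one after the other. This is the first identity in \eqref{len}, and the second is its constant term. Finally $\{\cdot,\lambda\}_1=\{\cdot,\log(\lambda/x)\}_2$, so $\{\cdot,I_j\}_1$ is Hamiltonian for both brackets.
\end{proof}

\subsection{The potential}
An element $S\in\B_0[[t]]$ defines a homomorphism of $\B[[t]]$-algebras $\sigma:\A[[t]]\to\B[[t]]$ by
$$\sigma(a_k)=[k]\,\frac{\partial S}{\partial b_{-k}},\qquad
\sigma(b_k)=[k]\,\frac{\partial S}{\partial a_{-k}}\qquad(k>0).$$
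Put $D_j=\partial_j+\{\cdot,I_j\}_1$, and let $\overline D_j$ be the restriction of $\sigma D_j$ to $\B[[t]]$.

\begin{lem}\label{HJlem}
There is a unique $S$ which vanishes at $t=0$ and satisfies
\begin{equation}\label{HJ}
\partial_jS=\sigma(I_j)\qquad(j\ge1).
\end{equation}
Moreover
\begin{equation}\label{chain}
\sigma D_j=\overline D_j\,\sigma,\qquad
\partial_i\partial_jS=\sigma\{I_j,\partial_iS\}_1 .
\end{equation}
\end{lem}

\begin{proof}
We first deduce \eqref{chain} from the $j$-th equation \eqref{HJ} alone. Write $\xi_\alpha$ for the negative modes $a_{-k},b_{-k}$, and $\eta_\alpha$ for the conjugate variables $b_k/[k],a_k/[k]$. Then $\{\eta_\alpha,\xi_\beta\}_1=\delta_{\alpha\beta}$ and $\sigma(\eta_\alpha)=\partial S/\partial\xi_\alpha$. Both sides of the first identity are derivations along $\sigma$, and they agree on $\B[[t]]$. Their equality on $\eta_\alpha$ is the derivative of \eqref{HJ} with respect to $\xi_\alpha$. The second identity is the derivative of \eqref{HJ} with respect to $t_i$.

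Suppose now that $S$ has been constructed in the variables $t_1,\dots,t_{j-1}$. The $j$-th equation extends it uniquely as a series in $t_j$. For $i<j$, both $\partial_iS$ and $\sigma(I_i)$ are killed by $\overline D_j$, by \eqref{chain} and Lemma \ref{lenard}. They agree at $t_j=0$, hence they are equal.
\end{proof}

The series $S$ does not depend on $b_0$. Let $\eps_{m,m'}$ be the substitution
$$a_{-k}\mapsto\frac{(-1)^{k-1}}{k}\,(m^k+m'^k),\qquad b_{-k}\mapsto\delta_{k,1}\qquad(k>0),$$
and put $\eps=\eps_{0,0}$. Note that $\eps_{m,m'}$ sends $\exp\sum_{k>0}a_{-k}z^{-k}$ to $(1+m/z)(1+m'/z)$.

\begin{defi}
The potential is the series $F=\eps(S)=\sum_{d\ge1}Q^dF^{(d)}(t)$.
\end{defi}

Give $a_k,b_k,Q,t_j$ the degrees $0,1,2,-j$. Then $I_j$ has degree $j+1$, so $S$ has degree $1$. Since $S$ has charge $0$, the only monomials which survive $\eps$ are $Q^db_{-1}^d$ times monomials in $t$. Hence $F^{(d)}$ is a homogeneous polynomial of weight $3d-1$. We write $F_j=\partial_jF$ and $F_{j,l}=\partial_j\partial_lF$.

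\section{Recursive formulas}\label{formula}

\subsection{Formula for the plane}
For $d\ge1$ and $i,j,l,r\ge0$ such that $n=3d-1-2r-i-j-l\ge0$, put
$$C^i_{j,l}(d,r)=[2]^{-r}\,E_i\,\partial_j\,\partial_l\,\partial_2^r\,\partial_1^n\,F^{(d)}\in K,
\qquad C^i_j(d,r)=C^i_{j,0}(d,r).$$
These numbers are symmetric in $j$ and $l$, and by definition
\begin{equation}\label{trivial}
C^i_{j,1}(d,r)=C^i_j(d,r),\qquad C^i_{j,2}(d,r)=[2]\,C^i_j(d,r+1).
\end{equation}
Here and in the next theorem, a relation is asserted whenever its left-hand side is defined.

\begin{thm}\label{main}
One has $G^i(d,r)=C^i_0(d,r)$. In particular $W_2(d,r)$ is the value of $C^0_0(d,r)$ at $q=-1$, and $N_d$ is the value of $C^0_0(d,0)$ at $q=1$.

All the numbers $C^i_{j,l}(d,r)$ are determined by \eqref{trivial}, the initial values $C^0_0(1,0)=C^0_0(1,1)=1$, and the following relations.
\begin{enumerate}
\item If $i\ge d\ge2$, then $C^i_{j,l}(d,r)=0$.
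\item If $i\ge1$, then
$$i\,C^i_l(d,r)=\sum_{j=1}^i\frac{(-1)^{j-1}}{[j]}\,C^{i-j}_{j,l}(d,r).$$
\item If $j,l\ge1$, then
$$C^i_{j,l}(d,r)=C^i_{j+l-1}(d,r)+\sum\binom{r}{r'}\binom{n}{n'}\,
C^{i'}_{j'+l'-1}(d',r')\;C^{i-i'}_{j-j',\,l-l'}(d-d',r-r').$$
Here $n'=3d'-2r'-i'-j'-l'$, and the sum is over
$$0<d'<d,\quad 0<j'<j,\quad 0<l'<l,\quad 0\le i'\le i,\quad 0\le r'\le r$$
such that $0\le n'\le n$.
\end{enumerate}
\end{thm}

The order of computation is given in section \ref{solve}. Up to degree $d$ there are $O(d^5)$ numbers, and computing them takes polynomially many operations in $K$.

\subsection{Formula for toric del Pezzo surfaces}

\begin{thm}\label{pot}
The potential $F$ is the only series $\sum_{d\ge1}Q^dF^{(d)}$, with $F^{(d)}\in K[t]$ homogeneous of weight $3d-1$, such that
$$F^{(1)}=\tfrac12t_1^2+[2]\,t_2,\qquad E_iF^{(d)}=0\quad\text{for } i\ge d\ge2,$$
and
\begin{equation}\label{KP}
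F_{j,l}=F_{1,\,j+l-1}+\sum_{0<j'<j}\ \sum_{0<l'<l}F_{j'+l'-1}\,F_{j-j',\,l-l'}\qquad(j,l\ge1).
\end{equation}
For all $d,\bi,r,n$ as in section \ref{enum}, one has
\begin{equation}\label{GF}
G^{\bi}(d,r)=[2]^{-r}\,E_{i_1}E_{i_2}E_{i_3}\,\partial_2^r\,\partial_1^n\,F^{(d)}.
\end{equation}
\end{thm}

\begin{rem}
Equations \eqref{KP} do not contain $q$. Their generating form \eqref{hirota} is the dispersionless KP hierarchy \cite{TT} in the times $t_j/j$. We use nothing from that theory.
\end{rem}

\section{Proof of Theorems \ref{main} and \ref{pot}}\label{proof}

We first prove \eqref{KP}. Next we show that the translation by $\s(m)$ cuts a corner of the polygon, which gives the vanishing and \eqref{GF}. Finally we solve the relations.

\subsection{The quadratic relation}
Put $J=\ker\sigma$ and $\pi=\eps\sigma$.

\begin{lem}\label{bilag}
Let $\nu\in\{1,2\}$.
\begin{enumerate}
\item If $f,g\in J$, then $\sigma\{f,g\}_\nu=0$.
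\item If $f,g\in\B[[t]]$ do not depend on $b_0$, then $\pi\{f,g\}_\nu=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At $t=0$ the map $\sigma$ sets the positive modes to zero, and every monomial of $f$ and of $g$ contains a positive mode. So only brackets of two positive modes contribute to $\sigma\{f,g\}_\nu$ at $t=0$. By \eqref{brackets}, these are multiples of $b_k$ or $v_k$ with $k\ge2$. Every monomial of such a $v_k$ contains a positive mode, because $v=Qze^a$. Hence $\sigma\{f,g\}_\nu$ vanishes at $t=0$.

Suppose that $\sigma\{f,g\}_\nu$ has order at least $N\ge1$ in the variables $t_j$, for all $f,g\in J$. By \eqref{chain} the operator $D_j$ preserves $J$, and by Lemma \ref{lenard} it is a derivation of the bracket. So
$$\overline D_j\,\sigma\{f,g\}_\nu=\sigma\{D_jf,g\}_\nu+\sigma\{f,D_jg\}_\nu$$
has order at least $N$. The operator $\overline D_j-\partial_j$ does not lower the order. Thus $\partial_j\sigma\{f,g\}_\nu$ has order at least $N$ for all $j$, and $\sigma\{f,g\}_\nu$ has order at least $N+1$. We conclude by induction.

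(2) Only brackets of two negative modes contribute. They are multiples of $b_{-k}$ or $v_{-k}$ with $k\ge2$, and $\pi$ kills both.
\end{proof}

Write $I_j=I_j'+I_j''$, where $I_j''=\sigma(I_j)=\partial_jS$ and $I_j'\in J$. Accordingly $\lambda(x)=x+b_0+\lambda'(x)+\lambda''(x)$. By \eqref{chain} and Lemma \ref{bilag} with $\nu=1$,
\begin{equation}\label{hess}
F_{j,l}=\pi\{I_j,I_l''\}_1=\pi\{I_j',I_l''\}_1=\pi\{I_j',I_l\}_1 .
\end{equation}
Put
$$\Lambda(x)=\pi\lambda(x)=x+b_0+\sum_{j\ge1}F_jx^{-j},\qquad H=\sum_{j,l\ge1}F_{j,l}\,x^{-j}y^{-l}.$$
We compute one bracket in two ways. The first line below uses Lemma \ref{bilag}(1) and the second uses Lemma \ref{bilag}(2). In both we then apply \eqref{len} and \eqref{hess}:
\begin{align*}
\pi\{\lambda'(x),\lambda''(y)\}_2&=\pi\{\lambda'(x),\lambda(y)-b_0\}_2=\Lambda(y)H-\partial_1\Lambda(x),\\
\pi\{\lambda'(x),\lambda''(y)\}_2&=\pi\{\lambda(x)-b_0,\lambda''(y)\}_2=\Lambda(x)H-\partial_1\Lambda(y).
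\end{align*}
Therefore
\begin{equation}\label{hirota}
\big(\Lambda(x)-\Lambda(y)\big)\,H=-\partial_1\big(\Lambda(x)-\Lambda(y)\big).
\end{equation}
Now
$$\frac{\Lambda(x)-\Lambda(y)}{x-y}=1-\sum_{j,l\ge1}F_{j+l-1}\,x^{-j}y^{-l}.$$
Dividing \eqref{hirota} by $x-y$ and taking the coefficient of $x^{-j}y^{-l}$ gives \eqref{KP}.

\subsection{A trace formula}
Let $\R$ be a commutative $K$-algebra. We work in the ring of Laurent series in $X^{-1}$ with coefficients in $\R[m]((z^{-1}))$, where $Xz=qzX$. The trace $\tau$ is again the coefficient of $z^0X^0$.

\begin{lem}\label{trace}
Let
$$V=\rho\,z\,(m+c^{-1}X^{-1})+(1+\kappa z^{-1})\,X+\sum_{k\le0,\ l\ge0}V_{k,l}\,z^kX^{-l},$$
with $\rho,\kappa,V_{k,l}\in\R[m]$ and $V_{0,0}=0$. Define $I_j(V)$ from the traces $\tau(V^k)$ as in \eqref{defI}, with $b_0=0$. Then
$$\sum_{j\ge1}s_j'(m)\,\big(I_j(V)-V_{0,j}\big)=c\,\kappa\rho\qquad\text{in }\R[[m]].$$
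\end{lem}

\begin{proof}
Write an element of the ring as $A=\sum_kz^kA_k(X^{-1})$, with $A_k(x)=\sum_lA_{k,l}x^l$. Put $\dot A=\sum_kkz^kA_k(X^{-1})$ and $x_p=-mc^{2p+1}$. Call $A$ \textit{admissible} if
$$A_k(x_p)=0\quad\text{in }\R((m))\qquad\text{for }0\le p<k.$$
The element $V$ is admissible. Since $(AB)_k(x_p)=\sum_{i+j=k}A_i(x_{p-j})B_j(x_p)$, the admissible elements form a subring, which is closed for the $X^{-1}$-adic topology. Define
$$\Tr A=\sum_{l\ne0}\frac{(-m)^l}{[l]}\,A_{0,l}\ \in\R((m)).$$

We claim that for admissible $A$ and $B$,
\begin{equation}\label{anomaly}
\Tr(AB-BA)=-\hbar\,\tau(\dot AB).
\end{equation}
Both sides are antisymmetric, so we may assume that $A=z^kA_k$ and $B=z^{-k}B_{-k}$ with $k>0$. Then $BA=g(X^{-1})$ and $AB=g(q^kX^{-1})$, where $g(x)=B_{-k}(q^{-k}x)A_k(x)$ vanishes at $x_0,\dots,x_{k-1}$. For $l\ne0$ one has $(q^{kl}-1)/[l]=\hbar\sum_{p=0}^{k-1}c^{(2p+1)l}$. So the left-hand side of \eqref{anomaly} is
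$$\hbar\sum_{p=0}^{k-1}\big(g(x_p)-\langle g\rangle\big)=-\hbar k\langle g\rangle,$$
as claimed.

We now conjugate $V$ to a series in $X$ alone. For an admissible $A$ whose exponential is defined, put $V_\theta=e^{-\theta A}Ve^{\theta A}$. Then \eqref{anomaly} gives
$$\frac{d}{d\theta}\Tr V_\theta=\hbar\,\tau(\dot AV_\theta).$$

First take the series $A(z)=c\kappa\hbar^{-1}z^{-1}+O(z^{-2})$ which solves $A(qz)-A(z)=-\log(1+\kappa z^{-1})$. It commutes with $\dot A$, so $\hbar\,\tau(\dot AV_\theta)=\hbar\,\tau(\dot AV)=-c\kappa\rho m$. This conjugation adds $-c\kappa\rho m$ to $\Tr V$, and it replaces $V$ by an admissible element $X+O(1)$, where $O$ refers to powers of $X$.

Next suppose that $V=X+O(1)$ and $\sum_{k\ne0}z^kV_k(X^{-1})=O(X^{-N})$ with $N\ge0$. Take
$$A=\sum_{k\ne0}\frac{z^kV_k(X^{-1})\,X^{-1}}{1-q^k},$$
which is admissible. Then $XA-AX=-\sum_{k\ne0}z^kV_k(X^{-1})$, so the conjugation increases $N$. It does not change $\Tr V$, because $\tau(\dot AV_\theta)=\tau(\dot AX)=0$.

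In the limit we obtain a series in $X$ whose powers have the same traces $\tau$ as those of $V$. It is therefore $X+\sum I_j(V)X^{-j}$. The values of $\Tr$ converge $m$-adically, so for the original $V$ we get
$$\sum_{j\ge1}\frac{(-m)^j}{[j]}\big(I_j(V)-V_{0,j}\big)=-c\kappa\rho m .$$
Dividing by $-m$ proves the lemma.
\end{proof}

\subsection{Cutting corners}

\begin{prop}\label{corner}
One has
$$S(\s(m))=mQa_{-1},\qquad F\big(t+\s(m)+\s(m')\big)=\eps_{m,m'}S(t)+Qmm' .$$
\end{prop}

\begin{proof}
We may set $b_0=0$. By \eqref{HJ}, the series $S(\s(m))$ is the unique solution $U\in\B_0[[m]]$ of
$$\partial_mU=\sum_js_j'(m)\,\sigma_U(I_j),\qquad U|_{m=0}=0,$$
where $\sigma_U$ is the substitution defined by $U$. For $U=mQa_{-1}$, this substitution sends $b_1$ to $mQ$ and the other positive modes to $0$. Then $L$ has the form of Lemma \ref{trace} with $\rho=Q$, $\kappa=0$ and $V_{0,j}=Qa_{-1}\delta_{j,1}$. The lemma gives $\sum s_j'(m)\sigma_U(I_j)=Qa_{-1}$. This proves the first identity.

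For the second, apply $\eps_{m,m'}$ to the negative modes and keep the positive modes as variables. Then
$$b=z^{-1}+\sum_{k>0}b_kz^k,\qquad v=(z+m)\,w,\qquad w=Q\,(1+m'/z)\exp\sum_{k>0}a_kz^k .$$
The trace $\tau(L^k)$ is a sum over closed walks on $\ZZ$, and such a walk crosses each edge equally often in both directions. So these traces do not change if $L$ is replaced by
$$V=X^{1/2}(z+m)X^{1/2}+b+X^{-1/2}wX^{-1/2}=X(m+c^{-1}z)+b+X^{-1}w^+ .$$
The elements $\tilde z=X$ and $\tilde X=z^{-1}$ satisfy $\tilde X\tilde z=q\tilde z\tilde X$ and define the same trace $\tau$. In terms of them, $V$ has the form of Lemma \ref{trace} with $\rho=1$, $\kappa=Qm'/c$ and $V_{0,j}=b_j$. Hence
$$\sum_js_j'(m)\,I_j=\sum_js_j'(m)\,b_j+Qm' .$$
Put $\Psi=\eps_{m,m'}S+Qmm'$, and substitute for the positive modes their images under $\eps_{m,m'}\sigma$. We get
$$\sum_js_j'(m)\,\partial_j\Psi=\sum_k(-m)^{k-1}\eps_{m,m'}\Big(\frac{\partial S}{\partial a_{-k}}\Big)+Qm'=\partial_m\Psi .$$
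By symmetry the same holds for $m'$. Since $\Psi=F$ at $m=m'=0$, the second identity follows.
\end{proof}

Thus $S(t+\s(m))$ is the solution of \eqref{HJ} with initial value $mQa_{-1}$, and
\begin{equation}\label{three}
F\big(t+\s(m_1)+\s(m_2)+\s(m_3)\big)=\eps_{m_2,m_3}S\big(t+\s(m_1)\big)+Qm_2m_3 .
\end{equation}

\subsection{The vanishing}\label{vanish}
The Hamiltonians $I_j$ do not contain $m$. Hence $S(t+\s(m))$ is a series in $Q$ and $mQ$, and $E_iF^{(d)}=0$ for $i>d$.

The part of $S(t+\s(m))$ in which $m$ and $Q$ have equal exponents solves the equations obtained from \eqref{HJ} by putting $v=0$ in the $I_j$. Then $\tau(L^k)=\langle b^k\rangle$, so the $I_j$ do not contain $a$. The solution is therefore $mQa_{-1}+\sum t_jI_j$, with $I_j$ evaluated at $v=0$ and $b=mQz+\sum_{k>0}b_{-k}z^{-k}$. After applying $\eps$ we have $b=mQz+z^{-1}$, and \eqref{defI} gives $\lambda=x+mQx^{-1}$. So $\sum_d(mQ)^dE_dF^{(d)}=mQt_1$. This proves that $E_dF^{(d)}=0$ for $d\ge2$.

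\subsection{Marked floor diagrams}
We prove \eqref{GF}. By \eqref{three}, we have to compute $\eps_{m_2,m_3}\partial_2^r\partial_1^nS(t+\s(m_1))$ at $t=0$. Attach a derivative $\partial_1$ to each single mark and a derivative $\partial_2$ to each pair, and order the derivatives like the marks.

Apply \eqref{HJ} to the first derivative. Distribute the others among the factors $\sigma(a_k)$ and $\sigma(b_k)$ by the Leibniz rule, and repeat the procedure in each factor. A factor which receives no derivative is evaluated on the initial value $m_1Qa_{-1}$. The result is a sum over trees with one node for each derivative $\partial_j$, carrying $I_j$, with the following rules.
\begin{itemize}
\item An edge of weight $w$ joins a variable $a_w$ or $b_w$ at one node to the variable $b_{-w}$, respectively $a_{-w}$, at a later node. It contributes $[w]$.
\item A variable $b_1$ may instead carry an outgoing leaf, which contributes $m_1Q$. A variable $b_{-1}$ may carry an incoming leaf, which contributes $1$.
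\item A node contributes the derivative of its Hamiltonian with respect to the attached variables, evaluated at $b=0$ and $v=Qz(1+m_2/z)(1+m_3/z)$.
\item Each tree is divided by the order of its automorphism group.
\end{itemize}

By \eqref{I12} there are four kinds of nodes. Those containing $v$ will be the floors, and they are the only nodes which carry variables $a_k$. Choosing a term of $(1+m_2/z)(1+m_3/z)$ places a floor in the corresponding distinguished sets. Taking the constant term in $z$ imposes the condition on the weights at that floor. The term $\langle v\rangle$ gives an unpaired floor. The other three terms are read as follows.
\begin{itemize}
\item The term $\frac12\langle b^2\rangle$, with its two edges or leaves, is an unpaired elevator. It contributes $[w]^2$.
\item The term $\langle v(b^++b^-)\rangle$ is a floor, paired with the elevator attached to its variable $b_{\pm w}$. This elevator contributes $(c^w+c^{-w})[w]=[2w]$.
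\item The term $\frac13\langle b^3\rangle$ has weights $w,w'$ on one side and $w+w'$ on the other. Since $w+w'\ge2$, that side leads to a floor. We replace the node by two paired elevators of weights $w,w'$ adjacent to this floor. The contribution is $2[w][w'][w+w']$, and the factor $2$ accounts for the two orders of the marks. These orders give isomorphic diagrams exactly when both elevators are unbounded. This is also the only source of automorphisms of the tree.
\end{itemize}
So for $i_1<d$, the coefficient of $Q^dm_1^{i_1}m_2^{i_2}m_3^{i_3}$ is $[2]^r$ times the sum of the multiplicities of the marked floor diagrams of type $(d,\bi)$. Theorem \ref{FD} now gives \eqref{GF} for proper $(d,\bi)$.

In particular $F^{(1)}=\frac12t_1^2+[2]t_2$, because $G(1,0)=G(1,1)=1$. The translation by $\sum\s(m_p)$ adds $t_1\sum m_p+\sum_{p<p'}m_pm_{p'}$ to this polynomial, which proves \eqref{GF} for $d=1$. Finally let $d\ge2$ and let $(d,\bi)$ not be proper. If an entry of $\bi$ is at least $d$, the right-hand side of \eqref{GF} vanishes by section \ref{vanish}. Otherwise two entries have sum greater than $d$, and there is no floor diagram. This completes the proof of \eqref{GF}.

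\subsection{Solving the relations}\label{solve}
Relation (1) of Theorem \ref{main} was proved in section \ref{vanish}, and relation (2) is the first identity in \eqref{newton}. To obtain relation (3), apply $[2]^{-r}E_i\partial_2^r\partial_1^n$ to the coefficient of $Q^d$ in \eqref{KP} and use the second identity in \eqref{newton}.

It remains to see that the relations determine all the numbers. In degree $1$, the initial values and \eqref{trivial} give those with $i=0$, and (2) gives the others. Let $d\ge2$ and suppose that the lower degrees are known. We start with $r=0$ and omit the argument $(d,0)$. The sum in (3) is known; call it $R^i_{j,l}$. Substituting (3) into (2) gives, for $i,l\ge1$ and $i+l\le3d-1$,
\begin{equation}\label{step}
\sum_{p=0}^{\min(i,d)-1}\frac{(-1)^{i-p-1}}{[i-p]}\Big(C^p_{i+l-1-p}+R^p_{i-p,\,l}\Big)=i\,C^i_l .
\end{equation}
The terms with $p\ge d$ have been dropped by (1). Call $i+l$ the \textit{level} of $C^i_l$, for $l\ge1$.

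\vspace{1ex}
\textit{Level $3d-2$.} Take $i+l=3d-1$ and $d\le i\le2d-1$. The right-hand side of \eqref{step} vanishes by (1). We get $d$ linear equations for the $d$ unknowns $(-1)^pC^p_{3d-2-p}$, with matrix
$$\frac1{[i-p]}=\frac{\hbar\,c^{i+p}}{q^i-q^p}.$$
Up to diagonal factors this is a Cauchy matrix, so it is invertible. Cauchy's formula for the inverse gives
$$C^p_{3d-2-p}=\sum_{i,\,p''}\frac{(-1)^{p+p''+1}}{[i-p]\,[i-p'']}\;
\frac{\prod_{i'}[i'-p]\ \prod_{p'}[i-p']}{\prod_{i'\ne i}[i-i']\ \prod_{p'\ne p}[p'-p]}\;R^{p''}_{i-p'',\,3d-1-i},$$
where $d\le i,i'\le2d-1$ and $0\le p,p',p''\le d-1$.

\vspace{1ex}
\textit{Lower levels.} For $i\le d$, the term $p=i-1$ of \eqref{step} is $C^{i-1}_l$. Taking $i=1,2,\dots$ in turn with $i+l$ fixed, we obtain each level from the one above it. At level $1$ we reach $C^0_1=G(d,0)$.

\vspace{1ex}
\textit{Level $3d-1$.} Equation \eqref{step} gives the numbers with $i\ge1$. Then (2) with $i=3d-1$ and $l=0$ gives $C^0_{3d-1}$, since its left-hand side vanishes.

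\vspace{1ex}
\textit{Conjugate pairs.} The numbers $C^i_0(d,0)$ are given by \eqref{trivial} or by (1). Once all $C^i_j(d,r)$ are known for some $r$, relation (3) gives all $C^i_{j,l}(d,r)$, and \eqref{trivial} gives all $C^i_j(d,r+1)$. This proves Theorem \ref{main}.

\vspace{1ex}
Finally, any series with the properties listed in Theorem \ref{pot} defines numbers which satisfy the same relations. So it has the same derivatives $\partial_j\partial_1^nF^{(d)}$ as the potential. By \eqref{KP} we may replace $\partial_j\partial_l$ by $\partial_1\partial_{j+l-1}$, up to terms coming from lower degrees. This reduces every coefficient of $F^{(d)}$ to those derivatives, and uniqueness follows by induction on $d$. Theorem \ref{pot} is proved.\qed

\section{Further remarks}\label{remarks}

\subsection{Relations without auxiliary numbers}
One has
$$\partial_1=E_1,\qquad\partial_2=[2](E_1^2-2E_2),\qquad\partial_3=[3](E_1^3-3E_1E_2+3E_3),$$
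and $[2]^2-[3]=1$. By \eqref{GF}, the equation $F_{2,2}=F_{1,3}+F_1F_{1,1}$ therefore says that for $3d-5\ge2r$,
\begin{multline}\label{four}
G(d,r)=(q+5+q^{-1})\,G^2(d,r)-4[2]^2\,G^{2,2}(d,r)+3[3]\,G^3(d,r)\\
+\sum_{d',r'}\binom{r}{r'}\binom{3d-5-2r}{3d'-2-2r'}G(d',r')\,G(d-d',r-r').
\end{multline}
The case $r=0$ is \eqref{sample}. There is an infinite family of such relations. Put
\begin{align*}
P^i_\nu(d,r)&=\sum_{i_1+i_2=\nu}c^{\,i_2-i_1}\,G^{i_1,i_2,i}(d,r),\\
Y^i_\nu(d,r)&=\sum_{i_1+i_2=\nu,\ i_1<i_2}(i_2-i_1)\,[i_2-i_1]\,G^{i_1,i_2,i}(d,r).
\end{align*}

\begin{prop}
If $n=3d-3-2r-i-\nu\ge0$, then
\begin{multline*}
P^i_\nu(d,r)=Y^i_{\nu+1}(d,r)+[2]\,Y^i_\nu(d,r+1)\\
+\sum_{d',r',i',\nu'}\binom r{r'}\binom n{3d'-1-2r'-i'-\nu'}\,Y^{i'}_{\nu'}(d',r')\,Y^{i-i'}_{\nu-\nu'}(d-d',r-r').
\end{multline*}
\end{prop}

\begin{proof}
Let $\Phi$ be the left-hand side of \eqref{three}. Let $P$ and $Y$ be the values of $\Phi$ and of $\hbar^{-1}(m_2\partial_{m_2}-m_1\partial_{m_1})\Phi$ at $m_1=-x/c$, $m_2=-cx$. The definition of $\s$ gives $Y=-\sum_jx^j\partial_jP$. Multiply \eqref{KP} with $l=2$ by $x^j$ and sum over $j$. This gives
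$$\partial_1^2P=-x^{-1}\partial_1Y+\partial_2Y+Y\,\partial_1Y .$$
Apply $[2]^{-r}\partial_2^r\partial_1^n$ to the coefficient of $Q^d(-x)^\nu m_3^i$, and use \eqref{GF}.
\end{proof}

The case $\nu=1$ is the refined form \cite{Bru,BJP} of Welschinger's relation between the invariants for $r$ and $r+1$. The case $\nu=2$, $i=0$ is equivalent to \eqref{four}.

The auxiliary numbers can also be removed from the whole recursion. Read \eqref{step} by increasing level, and at each level $N$ obtain $C^0_N$ from relation (2) with $i=N$ and $l=0$. This expresses every $C^i_{j,l}(d,r)$ as a polynomial in the invariants $G^{i'}(d',0)$, $d'\le d$, of the plane blown up at one point. Theorem \ref{main} then becomes a recursion on these invariants alone, but it is no longer quadratic. We do not know a closed quadratic recursion on the $G^{\bi}(d,r)$ alone. Note also that relation (2) has poles at $q=-1$, so $q$ must be specialized at the end of the computation.

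\subsection{Some computations}
We run section \ref{solve} for $d=2$. Here $R^0_{2,3}=R^0_{3,2}=[2]$ and $R^0_{2,2}=R^1_{2,2}=1$. The Cauchy system is
$$C^1_3=\frac{C^0_4+[2]}{[2]},\qquad \frac{C^0_4+[2]}{[3]}=\frac{C^1_3+1}{[2]},$$
so $C^0_4=[4]$ and $C^1_3=[3]$. Going down gives $C^0_3=[3]$, $C^1_2=C^0_2=[2]$ and $C^1_1=C^0_1=1$. Hence $G(2,r)=1$ for $r=0,1,2$. At the top level $C^0_5=[5]$. This agrees with the second coefficient of the refined open mirror map in \cite{GRZZ}, as it should: at $t=0$ and $b_0=0$, the operator $\pi(L)$ is the quantum mirror potential of the plane considered there.

Formula \eqref{four} can be compared with known values. For $r=0$, we have $G^2(3)=1$ and $G^{2,2}(3)=G^3(3)=0$, so it gives $G(3)=q+10+q^{-1}$. Next,
$$G^2(4)=q^2+12q+70+12q^{-1}+q^{-2},\qquad G^{2,2}(4)=q+10+q^{-1},\qquad G^3(4)=1,$$
and the quadratic sum is $8G(3)+35$. We find
$$G(4)=q^3+13q^2+94q+404+94q^{-1}+13q^{-2}+q^{-3},$$
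as in \cite{BJP}, hence $N_4=620$ and $W_2(4,0)=240$. For $d=5$ and $q=1$, with the blow-up invariants of \cite{GP}, the formula reads
$$87304=7\cdot18132-16\cdot3510+9\cdot640+10780 .$$

\end{document}
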